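# Combinatorial rigidity of representation polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baumeister and Ladisch proved that, for $n\ge4$, the face lattice of the Birkhoff polytope $B_n$ determines $S_n$ and its standard representation. We find all representations with this property for the symmetric groups of degree at least $5$ and for all nonabelian finite simple groups. This follows from a rigidity theorem for almost simple groups. We also answer their question on label-preserving isomorphisms for every finite group, and we prove that the Birkhoff polytope is projectively unique.

## 1. Introduction

All groups are finite. For a faithful real representation $D$ of $G$, the *representation polytope* is $P(D)=\operatorname{conv}D(G)$. We identify its vertex set with $G$. A *combinatorial isomorphism* of polytopes is a bijection of vertex sets that induces a bijection of faces. We call it *affine* if it extends to an affine isomorphism.

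Let $I(D)$ consist of the trivial character and the irreducible complex constituents of $D$. Representations $D$ of $G$ and $E$ of $H$ are *effectively equivalent* if $I(E\circ\varphi)=I(D)$ for some isomorphism $\varphi:G\to H$. Their polytopes are then affinely isomorphic [BHNP].

### Previous results

Baumeister and Ladisch [BL], settling a conjecture from [BHNP], proved a converse for the Birkhoff polytope. If $P(E)$ is combinatorially equivalent to $B_n$, then either $E$ is effectively equivalent to the standard permutation representation of $S_n$, or $n=3$ and the group is cyclic of order $6$. They also determined the combinatorial symmetries of $B_n$. In [BL, Remark 4.2] they asked whether, for arbitrary groups, a combinatorial isomorphism of the form $D(g)\mapsto E(g)$ must be affine. I know of no later strengthening of their theorem and no answer to this question.

Affine isomorphisms and symmetries of representation polytopes are studied in [BG, FL]. Ponomarenko and Vasil'ev [PV], and recently Cao, Lv and Xia [CLX], described the automorphism groups of conjugation-invariant Cayley graphs of almost simple groups. We use their group theory, but those results do not recover a representation from its polytope.

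### New results

Let $G$ be almost simple with socle $S$, so that $S\le G\le\operatorname{Aut}S$. Let $X(D)$ be the set of faithful characters in $I(D)$. Call $D$ *degenerate* if $P(D)$ is a simplex, or if $\varepsilon X(D)=X(D)$ for some linear character $\varepsilon\ne1$ of $G$. The polytope is a simplex exactly when $I(D)=\operatorname{Irr}G$, so degeneracy can be read from the character table.

**Theorem A.** *Let $G$ be almost simple with socle $S$, and assume that*

$$\text{every prime divisor of }|G:G'|\text{ divides }|S|. \tag{$*$}$$

*For a faithful real representation $D$ of $G$, the following are equivalent.*

1. *$D$ is not degenerate.*
2. *Every combinatorial symmetry of $P(D)$ has the form $x\mapsto a\varphi(x)^{\pm1}$, with $a\in G$ and $\varphi\in\operatorname{Aut}G$.*
3. *For every faithful real representation $E$ of any group $H$, every combinatorial isomorphism $P(D)\to P(E)$ has the form $x\mapsto h\varphi(x)^{\pm1}$, where $h\in H$ and $\varphi:G\to H$ is an isomorphism with $I(E\circ\varphi)=I(D)$. In particular, the combinatorial isomorphism is affine, and $E$ is effectively equivalent to $D$.*

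Condition $(*)$ holds for all nonabelian simple groups, for all groups with alternating or sporadic socle, and for the almost simple groups $\mathrm{PGL}_n(q)$. It fails for some extensions by field automorphisms, such as $\mathrm{Sz}(8).3$. I do not know whether it can be dropped.

Say that $D$ is *determined by its face lattice* if every faithful representation, of any group, with a combinatorially equivalent polytope is effectively equivalent to $D$.

**Corollary B.**

1. *A nontrivial real representation of a nonabelian simple group is determined by its face lattice if and only if its polytope is not a simplex.*
2. *A faithful real representation of $S_n$, $n\ge5$, is determined by its face lattice if and only if the set of partitions other than $(n)$ and $(1^n)$ that label its constituents is not closed under transposition.*

For $n\ge5$, the theorem of [BL] is the single case $\{(n-1,1)\}$ of part 2.

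The next theorem holds for all groups. Its first part answers the question of [BL].

**Theorem C.** *Let $D$ be a faithful real representation of a group $G$.*

1. *Let $Q$ be a polytope with vertices $q_x$, $x\in G$, such that each left translation $q_x\mapsto q_{gx}$ is affine. If $D(x)\mapsto q_x$ is a combinatorial isomorphism, then it is affine. In particular, the faces of $P(D)$, as subsets of $G$, determine $I(D)$.*
2. *If $G$ is a $p$-group, then every representation polytope combinatorially equivalent to $P(D)$ is affinely equivalent to it.*

For the Birkhoff polytope we can dispense with the group. Write $P_\pi$ for the permutation matrix of $\pi$.

**Theorem D.** *Let $n\ge3$. Every polytope $Q$ combinatorially equivalent to $B_n$ is affinely equivalent to*
$$\operatorname{conv}\{P_\pi/\ell(P_\pi):\pi\in S_n\}$$
*for some linear form $\ell$ that is positive on $B_n$. Thus $B_n$ is projectively unique. If the affine symmetry group of $Q$ is transitive on vertices, then every combinatorial isomorphism $B_n\to Q$ is affine.*

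Theorem A and Corollary B depend, through cited results, on the classification of finite simple groups. Theorems C and D do not.

## 2. Affine functions

For a polytope $P$ with vertices labelled by a set $\Omega$, let $L(P)\subseteq\mathbb R^\Omega$ be the space of restrictions of affine functions. Its orthogonal complement is the space of affine dependencies of the vertices. Hence a label-preserving bijection $P\to Q$ is affine if and only if $L(P)=L(Q)$. Likewise, a permutation of $\Omega$ is an affine symmetry if and only if it preserves $L(P)$.

On a group $G$ put $\lambda_g(x)=gx$, $\rho_g(x)=xg^{-1}$ and $\iota(x)=x^{-1}$. We have
$$\mathbb C^G=\bigoplus_{\chi\in\operatorname{Irr}G}M_\chi,$$
where $M_\chi$ is the space of matrix coefficients of $\chi$. The $M_\chi$ are the isotypic components under $\lambda(G)$. Under $\lambda(G)\rho(G)$ they are irreducible and pairwise nonisomorphic.

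The space $L(D):=L(P(D))$ is spanned by the constants and the matrix coefficients of $D$. Therefore
$$L(D)_{\mathbb C}=\bigoplus_{\chi\in I(D)}M_\chi. \tag{1}$$
Conversely, every subspace of $\mathbb R^G$ that is invariant under $\lambda(G)\rho(G)$, contains the constants and separates points equals $L(D)$ for some faithful $D$.

Since $M_\chi\circ\iota=M_{\bar\chi}$, all of $\lambda_g$, $\rho_g$ and $\iota$ are affine symmetries of $P(D)$. We write $A(D)\le\operatorname{Sym}(G)$ for the group of combinatorial symmetries.

## 3. Proof of Theorem C

We need the piecewise linear form of de Rham's theorem on rotations [dR]; see also [R]. The result is classical, and we include the torsion proof in the form required. It uses two standard facts. Let $Z=\langle g\rangle$ be cyclic of order $m$.

**Reidemeister torsion** [M1, M2]. Let $(X,Y)$ be a finite cell pair with a cellular $Z$-action. Assume that $Z$ permutes the cells outside $Y$ freely and acts trivially on $H_*(X,Y)$. For an $m$-th root of unity $\zeta\ne1$, tensor $C_*(X,Y)$ over $\mathbb Z[Z]$ with $\mathbb C$, using $g\mapsto\zeta$. The resulting complex is acyclic, and the orbits of cells give it a basis up to factors $\pm\zeta^k$. The absolute value $t_\zeta(X,Y)$ of its torsion is invariant under equivariant subdivision and is multiplicative in triples.

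**Franz's lemma** [F; M2, §12]. Suppose that integers $n_k$, $k\in(\mathbb Z/m)^\times$, satisfy $n_k=n_{-k}$ and $\sum n_k=0$. If $\prod_k(\zeta^k-1)^{n_k}=1$ for every $m$-th root of unity $\zeta\ne1$, then all $n_k$ vanish.

**Lemma 1 (de Rham).** *Let $V,W$ be real $Z$-modules. Suppose that an equivariant homeomorphism $h:V\to W$ is linear on each cone of a complete invariant polyhedral fan. Then $V\cong W$.*

*Proof.* We use induction on $m$. It suffices to treat $V\oplus V$ and $W\oplus W$. So we may assume that both modules are sums of real planes $\mathbb C_\alpha$, on which $g$ acts as multiplication by an $m$-th root of unity $\alpha$.

For $1\ne K\le Z$, the map $h$ restricts to a map $V^K\to W^K$ of the same kind. By induction $V^K\cong W^K$. So the nonfaithful constituents of $V$ and $W$ agree, with multiplicities. As $\dim V=\dim W$, we may write
$$V=V_0\oplus\bigoplus_{j=1}^r\mathbb C_{\omega^{a_j}},\qquad W=V_0\oplus\bigoplus_{j=1}^r\mathbb C_{\omega^{b_j}},$$
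where $\omega=e^{2\pi i/m}$ and the $a_j,b_j$ are units modulo $m$. This settles $m\le2$. Assume $m\ge3$.

In each plane take the boundary of the regular polygon with vertices $\omega^k$. The joins of these polygons are invariant simplicial spheres $\Sigma_V$ and $\Sigma_W$. Intersect the cones of the given fan with the cones over $\Sigma_V$ and with the $h$-preimages of the cones over $\Sigma_W$. An invariant barycentric subdivision of the resulting fan gives equivariantly isomorphic subdivisions of $\Sigma_V$ and $\Sigma_W$.

Let $\Sigma_0$ be the subsphere in $V_0$, which may be empty. In both $\Sigma_V$ and $\Sigma_W$, the points with nontrivial stabilizer form the same subcomplex $Y\subseteq\Sigma_0$. It is a union of coordinate subspheres. Rotating the planes shows that $g$ is homotopic to the identity on every pair used below. So the torsions are defined for all $\zeta\ne1$, and
$$t_\zeta(\Sigma_V,Y)=t_\zeta(\Sigma_W,Y).$$
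Cancelling $t_\zeta(\Sigma_0,Y)$ gives $t_\zeta(\Sigma_V,\Sigma_0)=t_\zeta(\Sigma_W,\Sigma_0)$.

Let $\Sigma_j\subseteq\Sigma_V$ be the join of $\Sigma_0$ with the first $j$ faithful polygons. Up to subdivision, $\Sigma_j$ arises from $\Sigma_{j-1}$ by attaching two free orbits of cells. They are represented by $e=\Sigma_{j-1}*\{1\}$, of even dimension, and $e'=\Sigma_{j-1}*[1,\omega]$. The relative boundary is $\partial e'=\pm(g^{a_j^*}-1)e$, where $a_j^*$ is the inverse of $a_j$ modulo $m$. The same holds for $W$. Multiplicativity gives
$$\prod_j|\zeta^{a_j^*}-1|=\prod_j|\zeta^{b_j^*}-1|\qquad(\zeta^m=1,\ \zeta\ne1).$$
Square this identity and apply Franz's lemma. The multisets $\{\pm a_j^*\}$ and $\{\pm b_j^*\}$ coincide. Since $\mathbb C_\alpha\cong\mathbb C_{\bar\alpha}$ over $\mathbb R$, we get $V\cong W$. ∎

*Proof of Theorem C(1).* Translate $P(D)$ and $Q$ so that their vertex barycentres are at the origin. Left translation makes their linear hulls $V$ and $W$ into $G$-modules, with $L(D)\cong\mathbb R\oplus V^*$ and $L(Q)\cong\mathbb R\oplus W^*$.

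Send the vertex barycentre of each nonempty proper face of $P(D)$ to that of the corresponding face of $Q$. Extend linearly over the cones spanned by chains of faces. This gives a $G$-equivariant homeomorphism $V\to W$ as in Lemma 1. Applying the lemma to all cyclic subgroups shows that $V$ and $W$ have the same character.

Thus $L(Q)$ and $L(D)$ are isomorphic $\lambda(G)$-submodules of $\mathbb R^G$. By (1), $L(D)_{\mathbb C}$ is a sum of whole isotypic components. Hence $L(Q)=L(D)$. The last assertion follows from (1). ∎

**Lemma 2.** *If $\beta\in A(D)$ and $\beta\lambda(G)\beta^{-1}$ consists of affine symmetries, then $\beta$ is affine.*

*Proof.* Apply Theorem C(1) with $q_x=D(\beta(x))$. ∎

*Proof of Theorem C(2).* Let $\Pi$ be a Sylow $p$-subgroup of $A(D)$ containing $\lambda(G)$, and let $K$ be its subgroup of affine symmetries. Lemma 2 gives $N_\Pi(K)=K$. A proper subgroup of a $p$-group is never self-normalizing, so $K=\Pi$.

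Let $\alpha:P(D)\to P(E)$ be a combinatorial isomorphism, where $E$ is a faithful representation of $H$. Then $|H|=|G|$. By Sylow's theorem, after composing $\alpha$ with an element of $A(D)$ we may assume that $\alpha^{-1}\lambda(H)\alpha\le\Pi$. Now apply part (1) to $E$, with $q_y=D(\alpha^{-1}(y))$. ∎

## 4. Two results on permutation groups

In this section $G$ is any almost simple group with socle $S$. Put
$$\Delta(G)=\{x\mapsto a\varphi(x)^{\pm1}:a\in G,\ \varphi\in\operatorname{Aut}G\},\qquad T=\lambda(S)\rho(S)\cong S\times S.$$
The maps with exponent $+1$ form the holomorph $\operatorname{Hol}(G)$, of index $2$ in $\Delta(G)$. We use the following known facts.

* **(F1)** If $N$ is almost simple and $Y\le\operatorname{Sym}(N)$ is primitive and contains $\lambda(N)\rho(N)$, then either $Y\ge\operatorname{Alt}(N)$, or $N$ is simple and $Y\le\Delta(N)$. This is [CLX, Lemma 2.6], which sharpens [PV, Lemma 3.2]. Both rest on [LPS, Theorem 1.4].
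* **(F2)** The normalizer of $T$ in $\operatorname{Sym}(G)$ is $\Delta(G)$ [PV, Theorem 5.1].
* **(F3)** $\operatorname{Out}S$ is solvable (Schreier's conjecture, a consequence of the classification), and $|\operatorname{Out}S|\le|S|/30$ [Q, Lemma 2.2].
* **(F4)** Commuting subgroups $X,Y$ of an almost simple group $N$ satisfy $|X||Y|\le|N|$ [BL, Lemma 2.4].
* **(F5)** Let $M$ be a subdirect product of nonabelian simple groups. Call two factors *linked* if the projections of $M$ onto them have the same kernel. Then $M$ is a direct product of full diagonal subgroups, one for each class of linked factors (Scott's lemma [S]).

For $s\in S$ and a union $C$ of cosets of $S$, let $\rho_s^C$ be the permutation that acts as $\rho_s$ on $C$ and fixes all other points.

The next proposition adapts [PV, Theorem 4.1]. That theorem concerns $2$-closed groups, and we cannot assume that $A(D)$ is $2$-closed.

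**Proposition 3.** *Let $A\le\operatorname{Sym}(G)$ contain $\lambda(G)$, $\rho(G)$ and $\iota$. Then one of the following holds.*

* *(i) $A\ge\operatorname{Alt}(G)$.*
* *(ii) $A\le\Delta(G)$.*
* *(iii) There is a normal subgroup $U\ge S$ of prime index in $G$ such that $\rho_s^C\in A$ for all $s\in S$ and all cosets $C$ of $U$.*

*Proof.* A partition of $G$ invariant under $\lambda(G)\rho(G)$ is the partition into cosets of a normal subgroup. Hence every non-singleton block of $A$ containing $1$ contains $S$. Let $N\ge S$ be the intersection of these blocks, including $G$ itself. Then $N$ is an almost simple normal subgroup of $G$. Its stabilizer in $A$ induces on it a primitive group $Y\ge\lambda(N)\rho(N)$.

Consider the kernel of the action of $A$ on $G/N$, and let $M$ be the last term of its derived series. Then $T\le M\trianglelefteq A$. The group induced by $M$ on $N$ is a nontrivial perfect normal subgroup of $Y$. By (F1), (F3) and conjugation by $\lambda(G)$, there are two cases.

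* (a) $M$ induces $\operatorname{Alt}(C)$ on each coset $C$ of $N$.
* (b) $N=S$, and $M$ induces $\lambda(S)|_C\times\rho(S)|_C$ on each coset $C$.

Fact (F5) applies in both cases. In (a), linkage is an $A$-invariant equivalence relation on $G/N$. Its classes therefore correspond to the cosets of a normal subgroup $U_0\ge N$.

In (b), no left factor is linked to a right factor, because $\lambda(S)\le M$ projects nontrivially to each left factor and trivially to each right factor. Linkage of right factors is invariant under $\lambda(G)\rho(G)$, so its classes correspond to the cosets of a normal subgroup $U_0\ge S$. Conjugation by $\iota$ shows that the same $U_0$ describes linkage of left factors.

Suppose that $U_0\ne G$. In either case, the nontrivial components of $\rho_s\in M$ in the decomposition (F5) are the maps $\rho_s^C$ with $C\in G/U_0$. So these maps lie in $M$. Since $G/U_0$ is solvable, $U_0$ lies in a normal subgroup $U$ of prime index. Multiplying components gives (iii).

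Suppose that $U_0=G$. In case (b) we have $|M|=|S|^2$, so $M=T$, and (F2) gives (ii). In case (a) we have $M\cong\operatorname{Alt}(N)$. Since $|N|>6$, the actions of $M$ on the cosets of $N$ are all equivalent. So the set of points $x$ whose stabilizer $M_x$ equals $M_1$ has exactly one point in each coset. This set is a block of $A$ that contains $1$ but not $S$. It is therefore a singleton. Hence $N=G$, and (i) holds. ∎

The next proof adapts Itô's commutator calculation for products of two abelian groups [I].

**Proposition 4.** *Let $R_1,R_2\le\Delta(G)$ be regular subgroups that commute elementwise and are conjugate in $\Delta(G)$. Then $\{R_1,R_2\}=\{\lambda(G),\rho(G)\}$.*

*Proof.* Identify $\operatorname{Aut}G$ with the normalizer $\widehat G$ of $G$ in $\operatorname{Aut}S$. Then
$$\operatorname{Hol}(G)=\{(a,b)\in\widehat G\times\widehat G:ab^{-1}\in G\},$$
acting faithfully by $x\mapsto axb^{-1}$. The kernel of the first projection is $\rho(G)$.

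Suppose that one $R_i$ is not contained in $\operatorname{Hol}(G)$. By conjugacy, neither is. Elements outside $\operatorname{Hol}(G)$ conjugate $\rho(G)$ to $\lambda(G)$, and each $R_i$ is centralized by such an element. So
$$R_i\cap\rho(G)\le\lambda(G)\cap\rho(G)=1.$$
The first projections of the groups $R_i\cap\operatorname{Hol}(G)$ are thus commuting subgroups of $\operatorname{Aut}S$, each of order $|G|/2$. By (F4) and (F3),
$$|G|^2/4\le|\operatorname{Aut}S|\le|S|^2/30,$$
which is impossible.

Hence both $R_i$ lie in $\operatorname{Hol}(G)$. Let $X_i,Y_i\le\widehat G$ be the two projections of $R_i$. Then $[X_1,X_2]=[Y_1,Y_2]=1$. We have $X_iG=Y_iG$, and transitivity gives $G\subseteq X_iY_i$. Therefore $X_iY_i=X_iG$ is a group containing $G$, and it equals $Y_iX_i$.

Take $a\in X_1$, $b\in Y_2$, $c\in X_2$ and $d\in Y_1$. Write
$$b^c=c'b'\quad(c'\in X_2,\ b'\in Y_2),\qquad a^d=d'a'\quad(d'\in Y_1,\ a'\in X_1).$$
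We use the conventions $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. For all $x\in X_1$ and $y\in Y_2$,
$$[x,b]^c=[x,c'b']=[x,b'],\qquad [a,y]^d=[d'a',y]=[a',y].$$
Consequently
$$[a,b]^{cd}=[a',b']=[a,b]^{dc},$$
so $[X_1,Y_2]$ commutes with $[X_2,Y_1]$. The same formulas show that $Y_1$ normalizes $[X_1,Y_2]$. So does $X_1$, and hence so does $G$. By symmetry, $G$ normalizes $[X_2,Y_1]$.

A nontrivial subgroup of $\operatorname{Aut}S$ normalized by $S$ contains $S$. Since $S$ is nonabelian, one of the two commutator subgroups is trivial. By symmetry assume $[X_2,Y_1]=1$. Then $X_2$ centralizes $X_1Y_1\ge S$, and $Y_1$ centralizes $X_2Y_2\ge S$. Hence $X_2=Y_1=1$, which gives $R_1=\lambda(G)$ and $R_2=\rho(G)$. ∎

## 5. Proofs of Theorem A and Corollary B

**(1) ⇒ (2).** Apply Proposition 3 to $A(D)$. We show that each of (i) and (iii) forces $D$ to be degenerate.

In case (i), let some facet have $k$ vertices. Then every $k$-subset of $G$ is a facet. Every $(k-1)$-subset is therefore a ridge, lying in $|G|-k+1$ facets. A ridge lies in exactly two facets, so $k=|G|-1$ and $P(D)$ is a simplex.

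In case (iii), let $\nu:G\to\mathbb Z/p$ be an epimorphism with kernel $U$. By $(*)$, there is an element $s\in S$ of order $p$. Define
$$\beta(x)=xs^{\nu(x)}.$$
By (iii), $\beta\in A(D)$. Since $\nu(s)=0$,
$$\beta\lambda_g\beta^{-1}(x)=gxs^{\nu(g)}.$$
These maps are affine symmetries, so $\beta$ is affine by Lemma 2.

Let $\chi\in X(D)$. As $s\notin\ker\chi$, there is a nonzero $f\in M_\chi$ with $f(xs)=\omega f(x)$ for all $x$, where $\omega$ is a primitive $p$-th root of unity. Then
$$f\circ\beta^k=\omega^{k\nu}f\in L(D)_{\mathbb C}\qquad\text{for all }k.$$
The functions $\varepsilon=\omega^{k\nu}$ run through all linear characters of $G/U$, and $0\ne\varepsilon f\in M_{\varepsilon\chi}$. By equation (1), $\varepsilon\chi\in I(D)$. It is faithful, because it agrees with $\chi$ on $S$. Thus $\varepsilon X(D)=X(D)$ for all these $\varepsilon$, and $D$ is degenerate.

**(2) ⇒ (1).** If $P(D)$ is a simplex, then $A(D)=\operatorname{Sym}(G)$. This group does not normalize $T$, so (2) fails.

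Suppose instead that $\varepsilon X(D)=X(D)$ with $\varepsilon\ne1$. Write
$$L(D)_{\mathbb C}=L_0\oplus L_1,\qquad L_1=\bigoplus_{\chi\in X(D)}M_\chi,$$
where $L_0$ is the sum over the nonfaithful characters in $I(D)$. Functions in $L_0$ are constant on cosets of $S$. The space $L_1$ is stable under multiplication by $\varepsilon$. It is therefore stable under multiplication by the indicator function $1_C$ of any coset $C$ of $\ker\varepsilon$.

For $f\in L(D)_{\mathbb C}$ and $s\in S$ we have $f\circ\rho_s-f\in L_1$. Hence
$$f\circ\rho_s^C=f+1_C\,(f\circ\rho_s-f)\in L(D)_{\mathbb C},$$
so $\rho_s^C$ is an affine symmetry. For $s\ne1$ and $C\ne\ker\varepsilon$, it is nontrivial and fixes $S$ pointwise.

No nontrivial element of $\Delta(G)$ does this. Indeed, if $x\mapsto a\varphi(x)^{\pm1}$ fixes $S$ pointwise, then $a=1$. The exponent is $+1$ because $S$ is nonabelian. Finally $\varphi=1$, because $\operatorname{Aut}G$ acts faithfully on $S$. So (2) fails.

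**(2) ⇒ (3).** Let $\alpha:G\to H$ be a combinatorial isomorphism $P(D)\to P(E)$. The groups $\alpha^{-1}\lambda(H)\alpha$ and $\alpha^{-1}\rho(H)\alpha$ are commuting regular subgroups of $A(D)\le\Delta(G)$. They are conjugate under $\alpha^{-1}\iota\alpha\in A(D)$. By Proposition 4, they are $\lambda(G)$ and $\rho(G)$ in some order.

Put $h=\alpha(1)$. One of $\lambda_h^{-1}\alpha$ and $\iota\lambda_h^{-1}\alpha$ is then a combinatorial isomorphism $\varphi$ with
$$\varphi(1)=1,\qquad\varphi\lambda(G)\varphi^{-1}=\lambda(H).$$
Evaluation at $1$ gives $\varphi\lambda_g\varphi^{-1}=\lambda_{\varphi(g)}$, so $\varphi$ is a group isomorphism. The polytopes $P(D)$ and $P(E\circ\varphi)$ have the same faces as subsets of $G$. By Theorem C(1), $I(E\circ\varphi)=I(D)$ and $\varphi$ is affine. Hence $\alpha(x)=h\varphi(x)^{\pm1}$ is affine too.

**(3) ⇒ (2).** Take $E=D$. This completes the proof of Theorem A. ∎

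*Proof of Corollary B.* Condition $(*)$ holds in both parts. For $S_n$, multiplication by the sign character transposes partitions. So in both parts the stated condition is nondegeneracy, and Theorem A shows that it is sufficient.

A simplex with $|G|$ vertices is also the polytope of the regular representation of a cyclic group. This proves necessity in part 1.

For part 2, suppose that $\operatorname{sgn}\cdot X(D)=X(D)$, and use $L_0,L_1$ as above. Choose a transposition $t$ and define the bijection
$$\gamma:A_n\times\mathbb Z/2\to S_n,\qquad\gamma(x,i)=t^ix.$$
The space $L_1$ is invariant under $\lambda_t$ and under multiplication by the indicators of the two cosets of $A_n$. Hence
$$L_1\circ\gamma=(L_1|_{A_n})\otimes\mathbb C^{\mathbb Z/2}.$$
The space $L_0\circ\gamma$ is spanned by characters of $\mathbb Z/2$. So $L(D)\circ\gamma$ is invariant under left and right translations of $A_n\times\mathbb Z/2$. By Section 2, it equals $L(E)$ for a faithful representation $E$ of this group. Thus $P(E)$ is affinely equivalent to $P(D)$, although $A_n\times\mathbb Z/2\not\cong S_n$. ∎

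## 6. Proof of Theorem D

We work with the facet functions of a realization, as in the slack matrix approach to projective uniqueness [GMTW].

View a permutation $\pi$ as the set of cells $(i,\pi(i))$ of an $n\times n$ board. For a cell $e$, let $u_e\in\mathbb R^{S_n}$ be the indicator function of $\{\pi:e\in\pi\}$. The $u_e$ span $L(B_n)$, and for $n\ge3$ their zero sets are exactly the facets of $B_n$.

Label the vertices of $Q$ by $S_n$, using any combinatorial isomorphism. For each cell $e$, choose a nonnegative $x_e\in L(Q)$ with the same zero set as $u_e$. Each $x_e$ is unique up to a positive scalar, and these facet functions span $L(Q)$.

**Claim.** *There is a positive function $w$ on $S_n$ with $L(Q)=wL(B_n)$.*

First let $n=3$. Then $Q$ has dimension $4$ and six vertices, so $L(Q)=z^\perp$ for some $z\ne0$. Any even permutation and any odd permutation together form the support of some $x_e$. Since $z\perp x_e$, the values of $z$ on them either have opposite signs or both vanish. As $z\ne0$, we may therefore assume $z=\operatorname{sgn}/w$ with $w>0$. The claim follows because $L(B_3)=\operatorname{sgn}^\perp$.

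Now let $n\ge4$. Let $e,f$ be cells in distinct rows $c,d$ and in distinct columns. We show that the ratio $x_e(\pi)/x_f(\pi)$ is the same for all $\pi$ containing both cells.

These permutations are connected by moves $\pi\mapsto\pi\cdot(a\,b)$ with $a,b\notin\{c,d\}$. The four permutations
$$\pi,\qquad\pi\cdot(a\,b),\qquad\pi\cdot(c\,d),\qquad\pi\cdot(a\,b)(c\,d)$$
are exactly those contained in the union of the first and the last. They form a two-dimensional face of $B_n$, and hence of $Q$. Both $x_e$ and $x_f$ vanish at the last two vertices and are positive at the first two. They are therefore proportional on the plane of this face. So the move preserves their ratio.

We may thus define
$$r(e,f)=\log x_e(\pi)-\log x_f(\pi)\qquad\text{for any }\pi\ni e,f.$$
The *chessboard complex* has the cells as vertices and the subsets of permutations as faces. On each of its triangles $\{e,f,g\}$ we have $r(e,f)+r(f,g)=r(e,g)$. So $r$ is a real $1$-cocycle.

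By [BLVŽ], the $n\times n$ chessboard complex is $(\mu-2)$-connected, where $\mu=\min\{n,\lfloor(2n+1)/3\rfloor\}$. For $n\ge4$ it is therefore simply connected, and $r$ is a coboundary. After rescaling the $x_e$, we may assume $r=0$. Then $x_e(\pi)$ has the same value $w(\pi)>0$ for all $e\in\pi$. Thus $x_e=wu_e$, which proves the claim.

Since $1\in L(Q)$, we have $1/w\in L(B_n)$. So $1/w(\pi)=\ell(P_\pi)$ for a linear form $\ell$ that is positive on $B_n$. The polytope with vertices $P_\pi/\ell(P_\pi)$ has $wL(B_n)=L(Q)$ as its space of affine functions. This proves the first assertion of the theorem.

For the second, take $x_e=wu_e$, as the claim allows for every $n\ge3$. Let $\gamma$ be an affine symmetry of $Q$. It permutes the facets. So for each cell $e$ there are a cell $e'$ and a constant $t_e>0$ with
$$u_{e'}\circ\gamma=u_e,\qquad x_{e'}\circ\gamma=t_ex_e.$$
Hence $(w\circ\gamma)/w$ is constant on each set $\{\pi:e\in\pi\}$. For $n\ge3$, permutations that differ by a transposition share a cell. So $(w\circ\gamma)/w$ is constant on $S_n$. The constant is $1$, because $w\circ\gamma$ and $w$ have the same sum.

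If the affine symmetries of $Q$ are transitive on vertices, it follows that $w$ is constant. Then $L(Q)=L(B_n)$, and the chosen combinatorial isomorphism is affine. ∎
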